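\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sone}{\mathbb{S}^1}

\begin{document}

\title[Word metrics on diffeomorphism groups]{Word metrics and quasi-isometry types of diffeomorphism groups of $1$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen proved that $\Diff_+^1(I)$ and $\Diff_+^1(\Sone)$ are quasi-isometric to $C[0,1]$. For every real $r>1$, we compute the quasi-isometry types of $\Diff_+^r(I)$ and $\Diff_+^r(\Sone)$ by an explicit formula for the word metric. We show that two of these groups are quasi-retracts of each other if and only if their regularities agree, whichever of the two manifolds they act on. In particular they represent continuum many quasi-isometry types. Such a group is a quasi-retract of a Banach space only when $r=1$, and it contains every separable metric space quasi-isometrically exactly when $r\leq2$.
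\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-scale geometry of the groups $\Diff_+^r(M^1)$, where $M^1$ is the interval $I=[0,1]$ or the circle $\Sone=\mathbb R/\mathbb Z$, and $r\geq1$ is real. For non-integer $r$, the symbol $C^r$ denotes the little H\"older class, that is, the closure of $C^\infty$ in the H\"older norm. With this convention each $\Diff_+^r(M^1)$ is a connected Polish group.

\subsection{Context}

By work of Rosendal \cite{Ros}, a Polish group generated by an open set with the relative property (OB) has a canonical quasi-isometry type, represented by the word metric of any such set. Cohen \cite{Co1} showed that this applies to $\Diff_+^k(M^1)$ for all integers $k\geq1$. His main theorem says that $\Diff_+^1(I)$ and $\Diff_+^1(\Sone)$ are both quasi-isometric to $C[0,1]$. He suggested that the same should hold for $k\geq2$, and asked whether the quasi-isometry type depends on $k$.

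In \cite{Co2} he showed that the groups of class $C^{1+AC}$ are quasi-isometric to a hyperplane of $L^1$, and noted that no explicit representative metric was available for $k\geq2$. The length functions used in the study of distortion, such as the total variation of $\log f'$, bound the word length only from below; see \cite{Co2,EN}.

\subsection{Main Results}

For $r>1$ we permanently fix the notation
\[
m=r-1,\quad \alpha=\min(m,1),\quad p=1/\alpha,\quad \mathcal T=\{1,\dots,\lfloor m\rfloor\}\cup\{m\}.
\]
Let $[u]_{t,J}$ be $\sup_J|u^{(t)}|$ if $t$ is an integer, and the $(t-\lfloor t\rfloor)$-H\"older seminorm of $u^{(\lfloor t\rfloor)}$ on $J$ otherwise. For a diffeomorphism $f$ and an interval $J$, put
\[
u_f=\log f',\qquad \Delta(f,J)=\max_{t\in\mathcal T}|J|^t\,[u_f]_{t,J}.
\]
Call a dyadic interval $J\subseteq[0,1]$ \emph{bad} for $f$ if $\Delta(f,J)>1$. There are finitely many bad intervals, and the parent of a bad interval is bad. Writing $J_0,J_1$ for the halves of $J$, define
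\[
L(f,J)=\begin{cases}1+\big(L(f,J_0)^p+L(f,J_1)^p\big)^{1/p}&\text{if $J$ is bad,}\\0&\text{otherwise,}\end{cases}
\]
and $L(f)=L(f,[0,1])$. For $r\geq2$, $L(f)$ is simply the number of bad intervals.

Our first result computes the word length $|f|$, and hence the metric $d(f,g)=|fg^{-1}|$. On the circle we may assume $f(0)=0$, since the rotations form a bounded set.

\begin{thm}[see Theorem \ref{formula} and Corollary \ref{circleformula}]\label{A}
Let $r>1$. For $f\in\Diff_+^r(M^1)$ with $f(0)=0$,
\[
1+|f|\asymp 1+L(f)+L(f^{-1}),
\]
with constants independent of $f$. If $r\geq2$, the term $L(f^{-1})$ may be omitted.
\end{thm}

Recall that $X$ is a \emph{quasi-retract} of $Y$ if there are coarse Lipschitz maps $X\to Y\to X$ whose composite is at bounded distance from the identity \cite{Al}. The next result describes how much of the relation with $C[0,1]$ survives above $r=1$.

\begin{thm}[see Theorems \ref{snow} and \ref{banach}]\label{B}
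Let $r\geq1$.
\begin{enumerate}
\item $\Diff_+^r(M^1)$ is a quasi-retract of a Banach space if and only if $r=1$.
\item For $0<\theta\leq1$, the space $(C[0,1],\|\cdot\|^\theta)$ embeds quasi-isometrically in $\Diff_+^r(M^1)$ if and only if $\theta(r-1)\leq1$.
\end{enumerate}
\end{thm}

Thus the groups with $r\leq2$ all embed quasi-isometrically in one another. Nevertheless the regularity can be recovered from the geometry throughout the whole range.

\begin{thm}[see Theorem \ref{mutual} and Corollary \ref{final}]\label{C}
Let $r,r'\geq1$ be real and let $M_1,M_2\in\{I,\Sone\}$. Then $\Diff_+^r(M_1)$ and $\Diff_+^{r'}(M_2)$ are quasi-retracts of each other if and only if $r=r'$. In particular they are not quasi-isometric when $r\neq r'$.
\end{thm}

We do not decide whether the interval and circle groups of the same regularity $r>1$ are actually quasi-isometric.

Several of our tools have precedents. For $r\geq2$, Theorem \ref{A} is a smooth analogue of the caret count in Thompson's group $F$ \cite{BCS}. Quasi-retracts of Thompson's groups are studied in \cite{FT}. The recursion defining $L$ occurs in scheduling theory \cite{PM}. Section 4 uses variants of the Muller--Tsuboi trick of flattening germs by a singular conjugacy \cite{Ts}. The combination of Ramsey theory and compactness in Section 5 is in the spirit of Kalton \cite{Ka}.

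\section{Notation and Preliminaries}

\subsection{Coarse Metric Geometry}

We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants may depend on the regularity, and on any bounded sets or coarse Lipschitz maps fixed in a statement. Other dependence is shown by subscripts. A map is \emph{coarse Lipschitz} if it increases distances by at most an affine function. For a word metric, it suffices that adjacent points have images at bounded distance.

We use the Hales--Jewett theorem \cite{HJ}: given a finite set $\mathcal A$ and a number of colors, there is $l$ such that every coloring of $\mathcal A^l$ is constant on a \emph{line}. A line is a map $\mathcal A\to\mathcal A^l$ each of whose coordinates is constant or the identity, with at least one equal to the identity.

\subsection{Banach Spaces}

The norm of $C^t[0,1]$ is denoted by $\|\cdot\|_t$. By the chain rule, for $t\in\mathcal T$ and $h$ bounded in $C^{\max(t,1)}$,
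\begin{equation}\label{chain}
[u\circ h]_{t,J}\lesssim\max\{[u]_{t',hJ}:t'\in\mathcal T,\ t'\leq t\}.
\end{equation}
We also use the interpolation inequality $[u]_{t,I}\lesssim\|u\|_0^{1-t/m}\|u\|_m^{t/m}$.

Fix a smooth $\omega:\mathbb R\to[0,1]$ supported in $(0,1)$, with $\omega(1/2)=1$. For an interval $Q\subseteq I$, let $\omega_Q(x)=|Q|^m\omega((x-\min Q)/|Q|)$. If the intervals $Q_v$ do not overlap, then $a\mapsto\sum a_v\omega_{Q_v}$ is an isomorphic embedding of $c_0$ into $C^m[0,1]$, with uniform constants. Finally, Aharoni's theorem \cite{Ah} states that every separable metric space has a bi-Lipschitz embedding in $c_0$.

\subsection{Interval and Circle Diffeomorphisms}

From now on $r>1$ and $G=\Diff_+^r(I)$. Circle diffeomorphisms are identified with their lifts. We have $u_{gf}=u_g\circ f+u_f$, and each $u\in C^m[0,1]$ differs by a constant from $u_f$ for exactly one $f\in G$. The oscillation of $u_f$ on $J$ is at most $\Delta(f,J)$, and
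\begin{equation}\label{mono}
\Delta(f,J')\leq(|J'|/|J|)^\alpha\Delta(f,J)\qquad(J'\subseteq J).
\end{equation}
If $F$ is an increasing $C^r$ embedding of $J$, let $F_J\in G$ be obtained by rescaling $J$ and $FJ$ affinely onto $I$. Then $\Delta(F_J,I)=\Delta(F,J)$ and $(HF)_J=H_{FJ}F_J$.

Call a family of increasing maps \emph{controlled} if it is bounded in $C^r$ and its first derivatives are bounded away from $0$. Control is preserved by composition and inversion. Time-dependent vector fields which are bounded in $C^r$ have controlled time-one maps. A subset of $\Diff_+^r(M^1)$ is controlled exactly when $\Delta(\cdot,I)$ is bounded on it. For integer $r$ the next lemma is in \cite{Co1}.

\begin{lemma}
A subset of $\Diff_+^r(M^1)$ has the relative property (OB) if and only if it is controlled.
\end{lemma}

\begin{proof}
In a connected Polish group, a set has the relative property (OB) exactly when it lies in some power of each identity neighborhood \cite{Ros}. There is a controlled identity neighborhood, which gives one implication. Conversely, let $f$ range over a controlled set and put $f_t=(1-t)\id+tf$. Then $f_{t'}f_t^{-1}=\id+(t'-t)(f-\id)\circ f_t^{-1}$ tends to $\id$ uniformly as $t'-t\to0$.
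\end{proof}

We may therefore let $|f|$ be the word length for the generating set $\{s^{\pm1}:\Delta(s,I)<1\}$. Bounded sets are then the controlled sets. For a fixed interval or arc $J$, the map $f\mapsto f_J$ is coarse Lipschitz from $\Diff_+^r(M^1)$ to $G$, by \eqref{mono}. A \emph{path} is a sequence whose consecutive terms are at distance at most $1$.

\begin{lemma}\label{distortion}
Let $\id=f_0,\dots,f_n$ be a path in $G$ and let $J$ be an interval. If $\sigma=\sum_{j<n}|f_jJ|^\alpha\leq1$, then $\Delta(f_n,J)\lesssim\sigma$. Consequently there is $C$ such that
\begin{equation}\label{exp}
\|f\|_r\leq e^{C(|f|+1)},\quad\text{and}\quad\Delta(f,J)\leq1\ \text{ if }\ |J|\leq e^{-C(|f|+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h_j=(f_j)_J$ and $s_j=h_{j+1}h_j^{-1}$. By \eqref{mono}, $\sum\Delta(s_j,I)\lesssim\sigma$. Since $u_{h_j}=\sum_{i<j}u_{s_i}\circ h_i$, we have $h_j'\asymp1$. Now treat $t\in\mathcal T$ in increasing order. The earlier cases bound the $h_i$ in $C^{\max(t,1)}$, so \eqref{chain} gives $[u_{h_j}]_{t,I}\lesssim\sigma$. The second assertion in \eqref{exp} follows because $f_j'\leq e^{Cj}$. It implies the first, since $\|u_f\|_0\lesssim|f|$.
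\end{proof}

\begin{lemma}\label{holder}
Let $f,g\in G$ and $w=u_g-u_f$.
\begin{enumerate}
\item If $f=f_0,\dots,f_n=g$ is a path and $\phi=\frac1n\sum_{j<n}f_j$, then $|w(x)-w(y)|\lesssim n|\phi(x)-\phi(y)|^\alpha$.
\item Suppose $m\leq1$ and $\phi\in G$. If $f',g'\geq\phi'/K$ and $|w(x)-w(y)|\leq D|\phi(x)-\phi(y)|^m$ for all $x,y$, then $d(f,g)\leq K^mD+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the chain rule and concavity. For (2), take $f_t\in G$ with derivative proportional to $(f')^{1-t}(g')^t$. H\"older's inequality gives $f_t'\geq\phi'/K$. Hence $\Delta(f_{t'}f_t^{-1},I)\leq|t'-t|K^mD$, and we subdivide $[0,1]$.
\end{proof}

\section{Computing the Word Metric on $\Diff_+^r(I)$}

In this section we prove Theorem \ref{A} for the interval. The lower bound expresses that a path must magnify an interval before it can make that interval bad. For the upper bound we magnify the bad intervals one at a time if $r\geq2$, and in parallel if $r<2$.

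\begin{lemma}
For every $f\in G$, $L(f)\lesssim|f|$.
\end{lemma}

\begin{proof}
Take a path $\id=f_0,\dots,f_n=f$. For real $t\in[0,n]$, put $f_t=f_{\lfloor t\rfloor}$ and $\sigma_t(J)=\int_0^t|f_\tau J|^\alpha d\tau$. By Lemma \ref{distortion}, there is $c>0$ such that $\sigma_t(J)\leq c$ implies $\Delta(f_t,J)\leq1$. In that case $|f_tJ_i|\leq\frac34|f_tJ|$ for both halves $J_i$. Put $c'=(1-(3/4)^\alpha)c$. We claim that every bad $J$ satisfies
\[
\sigma_n(J)-c+c'\geq c'L(f,J).
\]
We argue upwards from the smallest bad intervals. As $J$ is bad, there is $t$ with $\sigma_t(J)=c$, and then $\sigma_t(J_i)\leq c-c'$. By induction, $\int_t^n|f_\tau J_i|^\alpha d\tau\geq c'L(f,J_i)$; this is trivial if $J_i$ is not bad. Minkowski's inequality in $\ell_p^2$ now gives
\[
\sigma_n(J)-c=\int_t^n(|f_\tau J_0|+|f_\tau J_1|)^{1/p}d\tau\geq c'(L(f,J)-1).
\]
This proves the claim. Taking $J=I$ gives $c'L(f)\leq n$.
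\end{proof}

\begin{lemma}
If $r\geq2$, then $|f|\lesssim1+L(f)$.
\end{lemma}

\begin{proof}
Mark each dyadic interval which is equal or adjacent to a bad interval of the same length. The parent of a marked interval is marked. So the maximal unmarked intervals $J_1<\dots<J_n$ partition $I$, none is bad, and $n\leq3L(f)+1$.

Neighboring $J_i$ have lengths within a factor of $2$. Indeed, let a dyadic $J'$ be adjacent to $J_i$ with $|J'|\geq4|J_i|$. As the parent of $J_i$ is marked, some bad interval of length $2|J_i|$ lies at distance less than $|J'|$ from $J'$. Its ancestor of length $|J'|$ shows that $J'$ is marked.

Put $J_0=J_1$, $J_{n+1}=J_n$, $\chi_0=0$ and $\chi_{n+1}=1$. For $1\leq i\leq n$, let $\chi_i$ be a rescaled copy of a fixed smooth step function, equal to $1$ to the left of $J_i$ and $0$ to its right. Define increasing embeddings $F_i:I\to\mathbb R$ by
\[
(\log F_i')'=\chi_iu_f',\qquad F_i(J_i)=[0,1].
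\]
Both $F_i$ and $F_{i+1}$ have bounded $\Delta$ on $J_i\cup J_{i+1}$, and $\chi_i=\chi_{i+1}$ elsewhere. Hence $\phi=F_{i+1}F_i^{-1}$ has the following property: it is controlled on an interval lying between $[0,1]$ and $[-C,C]$, and it is affine on each remaining component of its domain.

Moreover $F_0(x)=x/|J_1|$ and $F_{n+1}=1+(f-1)/|fJ_n|$. Here $|J_1|\geq2^{-n}$, and $|fJ_n|\geq(2e)^{-n}$ because $u_f$ has oscillation at most $n$. Inserting dilations about $0$ and $1$ with ratios in $[\frac12,2]$, we get a chain of $O(n)$ embeddings from $\id$ to $f$ whose transition maps $\phi$ all have the property above.

Conjugation by $\arctan$ turns a compact set of increasing affine maps into a compact set of smooth diffeomorphisms of $[-\frac\pi2,\frac\pi2]$. So the maps $\arctan\circ\phi\circ\tan$ are controlled on their whole domains. As $F$ runs through the chain, the elements $(\arctan\circ F)_I\in G$ therefore move by bounded steps. The first is $(\arctan)_I$ and the last is $(\arctan)_If$.
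\end{proof}

\begin{lemma}
If $1<r<2$, then $|f|\lesssim1+L(f)+L(f^{-1})$.
\end{lemma}

\begin{proof}
Here $p=1/m>1$. Let $B(x,y)=[x-y,x+y]\cap I$ and
\[
\rho(x)=\sup\{y\leq1:\Delta(f,B(x,y))\leq1\}.
\]
This function is positive and $1$-Lipschitz. We will travel from $\id$ to a diffeomorphism whose derivative is roughly proportional to $1/\rho$.

\emph{Step 1: a schedule.} Distribute a unit mass down the tree of bad intervals. If $J$ has a bad half, divide its mass in the ratio $L(f,J_0)^p:L(f,J_1)^p$; otherwise spread it uniformly. The resulting measure $\lambda_0$ satisfies $L(f,J_i)\lambda_0(J_i)^{-m}=(L(f,J)-1)\lambda_0(J)^{-m}$ for bad $J_i$. So $\sum\lambda_0(J)^{-m}\leq L(f)$ along every chain of bad intervals. Let $\lambda$ be the average of $\lambda_0$ and Lebesgue measure. For a large constant $A$ and $y>0$, set
\[
W(x,y)=\int_y^1\lambda(B(x,Az))^{-m}\frac{dz}z .
\]
We claim that
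\begin{equation}\label{arrival}
W(x,\rho(x))\lesssim1+L(f).
\end{equation}
This is clear unless $\rho(x)$ is small. In that case cover $B(x,2\rho(x))$ by two adjacent dyadic intervals of a common length between $2^{p+2}\rho(x)$ and $2^{p+3}\rho(x)$. By subadditivity of the H\"older seminorm, one of them is bad. For $\rho(x)\leq z\leq1$, the set $B(x,Az)$ contains this interval or an ancestor of it, of length comparable to $z$. Summing over dyadic ranges of $z$ gives \eqref{arrival}.

The function $W$ is decreasing and convex in $\log y$. Inclusion of balls gives
\begin{equation}\label{cone}
W(x,y+|x-x'|)\leq W(x',y).
\end{equation}
For $t\geq1$, define $\rho_t(x)$ by $W(x,\rho_t(x))=t$, and put $\delta=\max(\rho,\rho_t)$. By \eqref{cone}, $\rho_t$ and $\delta$ are $1$-Lipschitz. Call a dyadic $J$ with center $x_J$ \emph{live} at time $t$ if $|J|\geq\delta(x_J)$. The live intervals form a finite tree with root $I$. For live $J$, put
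\[
\tau_J=t-W(x_J,2|J|),\qquad a_J=\big(t-W(x_J,|J|)\big)\tau_J^{-p-1},
\]
and otherwise put $a_J=0$. Then $a_J$ is continuous in $t$, and for live $J$ we have $\tau_J\geq\log2$, $0\leq a_J\leq\tau_J^{-p}$ and $|\partial_ta_J|\lesssim\tau_J^{-p-1}$. If $J$ has a live half, then $W(x_J,\frac34|J|)\leq t$ by \eqref{cone}, so $a_J\asymp\tau_J^{-p}$ by convexity. The same conclusion holds for $J=I$.

For live $J$ and $K\geq2$, convexity and \eqref{cone} give
\begin{equation}\label{age}
t-W(x,y)\leq\tau_J\log_2K\quad\text{whenever }y+|x-x_J|\leq K|J|.
\end{equation}
Thus $\tau_J\asymp\tau_{J'}$ for live intervals with $|x_J-x_{J'}|\lesssim|J|\asymp|J'|$. Also \eqref{cone} gives $\tau_{J'}\geq\tau_J$ if $|J'|\geq8|J|$ and the concentric triples $3J$, $3J'$ meet.

\emph{Step 2: the sum of $\tau_J^{-p}$ over live $J$ is bounded.} Given a live $J$, take the largest integer $k\geq0$ for which there is $\xi\in I$ with
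\[
\rho_t(\xi)\leq4^{-k}|J|,\qquad|\xi-x_J|\leq4A(1-2^{-k})|J|.
\]
For $k=0$ one may take $\xi=x_J$. By maximality, $\rho_t>4^{-k-1}|J|$ on $B=B(\xi,2^{1-k}A|J|)$. By \eqref{age},
\[
\tau_J\gtrsim W(\xi,4^{-k}|J|)-W(\xi,2^{1-k}|J|)\gtrsim(k+1)\lambda(B)^{-m}.
\]
Therefore
\[
\tau_J^{-p}\lesssim\frac{\lambda(B)}{(k+1)^p}\lesssim\int_{B(x_J,4A|J|)}\Big(1+\log^+\frac{|J|}{\rho_t(\zeta)}\Big)^{-p}d\lambda(\zeta).
\]
A given $\zeta$ occurs for boundedly many live $J$ of each length, and only when $|J|\geq\rho_t(\zeta)/(1+4A)$. Since $p>1$, the sum over $J$ is bounded.

\emph{Step 3: the path.} Fix a smooth $\psi\geq0$ supported in $[-\frac32,\frac32]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $g_t\in G$ have derivative proportional to
\[
\mu_t(x)=\sum_J\frac{a_J}{|J|}\,\psi\Big(\frac{x-x_J}{|J|}\Big).
\]
By Step 2, $\int\mu_t\lesssim1$, so $\mu_t\lesssim g_t'$. Let $J(x)$ be a smallest live interval containing $x$, and put $\tau(x)=\tau_{J(x)}$. Then $|J(x)|\asymp\delta(x)$. By Step 1, each live $J$ with $x\in3J$ has $|J|\gtrsim\delta(x)$ and $\tau_J\gtrsim\tau(x)$. Summing geometric series, we get
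\[
\mu_t\asymp\frac{\tau^{-p}}\delta,\qquad|\mu_t'|\lesssim\frac{\mu_t}\delta,\qquad|\partial_t\mu_t|\lesssim\frac{\mu_t}\tau,\qquad|\partial_t\mu_t'|\lesssim\frac{\mu_t}{\tau\delta}.
\]
The lower bound on $\mu_t$ comes from the parent of $J(x)$, or from $I$ if $J(x)=I$.

Thus $v=\partial_t\log\mu_t$ satisfies $|v|+\delta|v'|\lesssim1/\tau\asymp(\mu_t\delta)^m$. Both $\tau$ and $\delta$ vary by a bounded factor on $B(x,\delta(x)/2)$. It follows that, for $x<y$,
\[
|v(x)-v(y)|\lesssim\Big(\int_x^y\mu_t\Big)^m\lesssim|g_t(x)-g_t(y)|^m.
\]
Indeed, use the bound on $v'$ if $y-x\leq\frac12\max(\delta(x),\delta(y))$, and the bound on $v$ otherwise. As $v$ is bounded, we may integrate over unit time intervals and apply Lemma \ref{holder}(2). Hence $t\mapsto g_t$ is coarse Lipschitz with uniform constants. Also $|g_1|\lesssim1$, since $\rho_1\geq1/e$. So $|g_t|\lesssim t$.

\emph{Step 4: meeting in the middle.} Perform the same construction for $f^{-1}$, marking its data with tildes. By \eqref{arrival}, there is $T\asymp1+L(f)+L(f^{-1})$ such that at time $T$ we have $\delta=\rho$ and $\tau\asymp T$, and likewise for $f^{-1}$. Thus $\mu_T\asymp T^{-p}/\rho$ and $\tilde\mu_T\asymp T^{-p}/\tilde\rho$.

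The rescalings of $f$ on the intervals $B(x,\rho(x)/2)$ are controlled, and so are their inverses. By \eqref{mono}, $\tilde\rho\circ f\gtrsim f'\rho$. By symmetry, $\tilde\rho\circ f\asymp f'\rho$. Hence $w=u_{\tilde g_Tf}-u_{g_T}$ has bounded oscillation. The definition of $\rho$ and the bounds on $\mu_T'$ and $\tilde\mu_T'$ give, for $x<y$,
\[
|w(x)-w(y)|\lesssim\min\Big(1,\frac{y-x}{\rho(x)}\Big)^m\lesssim\Big(\int_x^y\frac1\rho\Big)^m\lesssim T|g_T(x)-g_T(y)|^m.
\]
By Lemma \ref{holder}(2), $d(g_T,\tilde g_Tf)\lesssim T$. Therefore $|f|\lesssim T$.
\end{proof}

Since $|f|=|f^{-1}|$, the three lemmas prove the following.

\begin{thm}\label{formula}
For $f\in G$ we have $1+|f|\asymp1+L(f)+L(f^{-1})$. If $r\geq2$, then $1+|f|\asymp1+L(f)$. \qed
\end{thm}

\begin{cor}\label{power}
If $\|u_f\|_0\leq K$, then $|f|\leq C_K(1+\|u_f\|_m^{\alpha/m})$.
\end{cor}

\begin{proof}
For $m\leq1$ use Lemma \ref{holder}(2). For $m>1$, interpolation shows that no interval shorter than $c_K\|u_f\|_m^{-1/m}$ is bad.
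\end{proof}

\section{Comparing the Interval and the Circle}

We now show that $G$ and $\Diff_+^r(\Sone)$ are quasi-retracts of each other. The main tool is a family of left translations which expand an endpoint by an arbitrary factor and yet are uniformly coarse Lipschitz. Put $k=\lfloor r\rfloor$, fix an integer $\ell>r$, and let $q(y)=y^\ell$.

\begin{lemma}\label{open}
There are $R_*\geq0$ and smooth maps $g_R\in G$, for $R\geq R_*$, equal to $e^Rx$ near $0$ and to $x$ near $1$, with the following property. As $s$ ranges over a bounded subset of $G$ and $|R-R'|$ stays bounded, these families are controlled:
\begin{enumerate}
\item $g_{R'}sg_R^{-1}$ on $I$;
\item $g_{R'}qsq^{-1}g_R^{-1}$ on $[c,1]$, for each fixed $c>0$;
\item $x\mapsto g_R(e^{-R}x)$ on $[0,\min(B,e^R)]$, for each fixed $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $Y_0$ equal to $y$ near $0$ and $1$, equal to $(y-\frac12)^{2\ell}$ near $\frac12$, and positive elsewhere. Let $\chi\geq0$ be a smooth bump supported near $\frac12$ and equal to $1$ in a neighborhood of $\frac12$. For small $\epsilon>0$, put
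\[
Y=Y_0+\epsilon^{2\ell}\chi,\qquad h(y)=\exp\Big(-\int_y^1\frac1Y\Big).
\]
Then $Yh'=h$, and $h(y)=e^{-R}y$ on a fixed neighborhood of $0$, where $R$ increases to $\infty$ as $\epsilon$ decreases to $0$. Set $g_R=h^{-1}$. The map in (3) is the identity on a fixed neighborhood of $0$ and conjugates the flow of $x\partial_x$ to that of $Y\partial_y$. As $Y$ is bounded in $C^\infty$, this proves (3).

Near $\frac12$, put $\rho=|y-\frac12|+\epsilon$. There $Y\asymp\rho^{2\ell}$, $|Y^{(j)}|\lesssim\rho^{2\ell-j}$, and $h\leq\exp(-c_0\rho^{1-2\ell})$ for some $c_0>0$. Differentiating $h'=h/Y$ repeatedly, we see that $h$ is bounded in $C^\infty(I)$ and $h^{1/\ell}$ is bounded in $C^\infty[c,1]$, uniformly in $\epsilon$.

The isotopy $R\mapsto g_R$ is generated by the vector field
\[
-\frac{\partial_Rh}{h'}=Y\beta,\qquad\beta(y)=\int_y^1\chi Y^{-2}\Big/\int_0^1\chi Y^{-2}.
\]
The denominator is comparable to $\epsilon^{1-4\ell}$, so $|\beta^{(j)}|\lesssim\rho^{-j}$ for $j\leq2\ell$. Thus $Y\beta$ is bounded in $C^{2\ell}$, and $g_{R'}g_R^{-1}$ is controlled. We may now assume $R'=R$.

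The linear isotopy from $\id$ to $s$ is generated by vector fields $v$ which are bounded in $C^r$ and vanish at the endpoints. The functions $\varphi(x)=v(x)/x=\int_0^1v'(tx)\,dt$ are bounded in $C^m$. For $a\in\{1,\ell\}$, the pullback of $v$ by $h^{1/a}$ satisfies
\[
\tilde v=aY\cdot\varphi(h^{1/a}),\qquad\tilde v'=aY'\cdot\varphi(h^{1/a})+(v'-\varphi)(h^{1/a}).
\]
For $a=1$ this is bounded in $C^r(I)$, which gives (1). For $a=\ell$ it is bounded in $C^r[c',1]$ for every $c'>0$. Since $|\tilde v(y)|\lesssim y$, trajectories starting in $[c,1]$ stay in such an interval. This gives (2).
\end{proof}

Identify the stabilizer $H$ of $0$ in $\Diff_+^r(\Sone)$ with the group of $f\in G$ whose first $k$ derivatives agree at $0$ and $1$. The map $f\mapsto f-f(0)$ is coarse Lipschitz from $\Diff_+^r(\Sone)$ to $G$, with image $H$.

\begin{lemma}\label{ontoH}
There is a coarse Lipschitz map $P:G\to\Diff_+^r(\Sone)$ which moves the points of $H$ a bounded distance.
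\end{lemma}

\begin{proof}
Let $j_0f$ and $j_1f$ be the $k$-jets at $0$ of $f(x)$ and $f(1+x)-1$. Write
\[
\xi_f=j_1f\circ(j_0f)^{-1}=e^\lambda\Big(x+\sum_{i=2}^kc_ix^i\Big),
\]
and let $\kappa(f)$ be the largest of $1$, $e^\lambda$ and the numbers $|c_i|^{1/(i-1)}$. Note that $f\in H$ exactly when $\xi_f=\id$.

If $|s|\leq1$, then $\xi_{sf}=j_1s\circ\xi_f\circ(j_0s)^{-1}$, so $\lambda$ changes by a bounded amount. Write $\xi_f(x)=(e^\lambda/\kappa)\zeta(\kappa x)$, where $\zeta$ is tangent to the identity and has coefficients at most $1$ in absolute value. For $0<t\leq1$, replacing a jet $b(x)$ by $b(tx)/t$ does not increase its coefficients. Applying this with $t=e^\lambda/\kappa$ and $t=1/\kappa$, we get $\xi_{sf}(x)=(e^\lambda/\kappa)\tilde\zeta(\kappa x)$ with $\tilde\zeta$ in a compact set of invertible jets. So $\kappa(sf)\lesssim\kappa(f)$, and by symmetry $\kappa(sf)\asymp\kappa(f)$.

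Let $R_0=R_*+\log\kappa(f)$ and $R_1=R_0-\lambda\geq R_*$. Put $g=g_{R_0}\bar g_{R_1}$, where $\bar g_R(x)=1-g_R(1-x)$. Then
\[
\xi_{gf}=x+\sum_{i=2}^kc_ie^{-(i-1)R_0}x^i
\]
lies in a compact set. Choose $b_f$ in a fixed bounded subset of $G$ with $j_0b_f=\xi_{gf}$ and $j_1b_f=\id$. Then $P(f)=b_fgf$ lies in $H$. By Lemma \ref{open}(1) and its mirror image, the maps $P(sf)P(f)^{-1}$ with $|s|\leq1$ are controlled. If $f\in H$, then $R_0=R_1=R_*$, so $P(f)f^{-1}$ is controlled.
\end{proof}

\begin{cor}\label{circleformula}
The estimates of Theorem \ref{formula} hold for the word length of $f\in H$ in $\Diff_+^r(\Sone)$. \qed
\end{cor}

For the other direction we must extend interval diffeomorphisms past the endpoints. Consider the injective homomorphism $\iota(f)=q^{-1}fq$. With $\varphi(x)=f(x)/x$, we have
\[
u_{\iota(f)}=\big(u_f-(1-1/\ell)\log\varphi\big)\circ q.
\]
So $\iota:G\to G$ is coarse Lipschitz, and $\iota(f)$ has a linear $k$-jet at $0$. The next lemma stores the information which $\iota$ loses near $0$. Products carry the sum metric.

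\begin{lemma}\label{store}
Let $r\geq2$. There is a coarse Lipschitz map $\eta:G\to G$, whose values are the identity near both endpoints, such that $(\iota,\eta):G\to G\times G$ is a quasi-isometric embedding.
\end{lemma}

\begin{proof}
For $f\neq g$, let $\varrho(f,g)$ be the infimum of $\sum_{j=0}^nf_j'(0)$ over paths from $f$ to $g$. This defines a metric, and $\varrho(f,g)=f'(0)\varrho(\id,gf^{-1})$. For a path $\id=h_0,\dots,h_n=h$, the function $\sigma=\sum h_j'$ satisfies $|u_{h_j}'|\lesssim\sigma$. So $1/\sigma$ is uniformly Lipschitz, and $\sigma\leq2\sigma(0)$ on $[0,c/\sigma(0)]$ for small $c$. By Lemma \ref{distortion}, there is therefore $c>0$ with
\begin{equation}\label{trunk}
\Delta\big(h,[0,c/\varrho(\id,h)]\big)\leq1\qquad(h\neq\id).
\end{equation}

It suffices to define $\eta$ on a countable dense set $\Gamma\ni\id$. By Aharoni's theorem there is a non-contracting bi-Lipschitz map $z_0:(\Gamma,\varrho)\to c_0$ with $z_0(\id)=0$. Add one coordinate by setting $z(f)=(1,z_0(f))$, so that $\|z(f)\|\geq\max(1,f'(0))$. Put
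\[
a_f=\frac{z(f)}{\|z(f)\|^2},\qquad\tau_f=\frac{f'(0)}{\|z(f)\|^2}.
\]
Then $\|a_f\|\leq1$ and $\tau_f\leq1$. In any normed space, the distance between $z/\|z\|^2$ and $w/\|w\|^2$ is within a factor of $3$ of $\|z-w\|/(\|z\|\|w\|)$. Hence
\begin{equation}\label{invert}
\frac{\|a_f-a_g\|}{\sqrt{\tau_f\tau_g}}\asymp\frac{\varrho(f,g)}{\sqrt{f'(0)g'(0)}}.
\end{equation}
If $d(f,g)\lesssim1$, then $\varrho(f,g)\lesssim f'(0)\asymp g'(0)$. It follows that $\tau_f\asymp\tau_g$ and $\|a_f-a_g\|\lesssim\tau_f$.

Let $U$ be an isomorphic embedding, of small norm, of $c_0$ into the $C^r$ functions supported in $[\frac14,\frac13]$. Let $\gamma_t$ be a smooth flow supported in $(0,1)$, with $\gamma_t(x)=\frac12+e^{-t}(x-\frac12)$ on $[\frac14,\frac34]$ for $t\geq0$. Define
\[
\eta(f)=\gamma_{t_f}\circ(\id+Ua_f),\qquad e^{-mt_f}=\tau_f.
\]
Then $\eta(g)\eta(f)^{-1}=\gamma_{t_g-t_f}\psi$, where $\psi$ is a rescaled copy of $(\id+Ua_g)(\id+Ua_f)^{-1}$. Thus $\psi$ is the identity near $\frac12$, $\psi'\asymp1$, and $\|\psi-\id\|_r\asymp\|a_f-a_g\|/\tau_f$. So $\eta$ is coarse Lipschitz.

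Now let $h=gf^{-1}\neq\id$ and $D=1+|\iota(h)|+d(\eta(f),\eta(g))$. The derivatives at $\frac12$ and at $0$ give $|t_g-t_f|\lesssim D$ and $|\log h'(0)|\lesssim D$. Hence $|\psi|\lesssim D$, and \eqref{exp} and \eqref{invert} give $\varrho(\id,h)\leq e^{CD}$. By \eqref{trunk}, $[0,2^{-j}]$ is not bad for $h$, for some $j\lesssim D$.

Fix a smooth diffeomorphism $q_*$ of $[0,\infty)$ equal to $y^\ell$ for $y\geq1$, and put $q_n(y)=2^{-n\ell}q_*(2^ny)$. This element of $G$ has $O(n+1)$ bad intervals, so $|q_n|\lesssim n+1$. For a suitable $n\lesssim D$, the map $h^\circ=q_n\iota(h)q_n^{-1}$ agrees with $h$ on $[2^{-j},1]$. Thus $L(h)\leq L(h^\circ)+j\lesssim D$, and $|h|\lesssim D$ by Theorem \ref{formula}.
\end{proof}

\begin{lemma}\label{recover}
Let $r\geq2$. There is a coarse Lipschitz map $Q:G\times G\to G$ such that $Q\circ(\iota,\eta)$ is at bounded distance from the identity.
\end{lemma}

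\begin{proof}
Let $w\in G\times G$ have first coordinate $F$. Choose $f$ minimizing the distance $D$ from $w$ to $(\iota(f),\eta(f))$. Put $K=\iota(f)F^{-1}$, so that $|K|\leq D$. For a large constant $A$, put $R=A(D+2)$ and
\[
\tilde K(y)=K'(0)y+\chi(e^{R/\ell}y)\big(K(y)-K'(0)y\big),
\]
where $\chi$ is smooth, zero on $[0,\frac12]$ and one on $[1,\infty)$. By \eqref{exp} and \eqref{mono}, $\Delta(K,[0,e^{-R/\ell}])$ is small when $A$ is large, so $\tilde K\in G$. Since $\tilde K$ is linear near $0$, $\kappa=q\tilde Kq^{-1}$ also lies in $G$. Define
\[
Q(w)=g_R\kappa^{-1}f.
\]
Then $Q(\iota(f),\eta(f))=g_{2A}f$.

Let $w_1$ be adjacent to $w$, and give its data the subscript $1$. Then $|R-R_1|\leq A$, $s=F_1F^{-1}$ has length at most $1$, and $|f_1f^{-1}|\lesssim D+1$ by Lemma \ref{store}. We have
\[
Q(w_1)Q(w)^{-1}=g_{R_1}Zg_R^{-1},\qquad Z=\kappa_1^{-1}f_1f^{-1}\kappa.
\]
Since $\iota(f_1f^{-1})K=K_1s$, the map $Z$ equals $qsq^{-1}$ on $[Be^{-R},1]$, where $B=Ce^A$ and $C$ is independent of $A$. By Lemma \ref{open}(2), $g_{R_1}Zg_R^{-1}$ is controlled on $g_R[Be^{-R},1]$; this interval stays away from $0$ by Lemma \ref{open}(3).

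Let $J=[0,2Be^{-R}]$. The intervals $J$ and $ZJ$ have lengths comparable to $e^{-A(D+1)}$, and $|\kappa J|\leq e^{C(D+1)}|J|$, with constants independent of $A$. For $A$ large, \eqref{exp} therefore shows that
\[
\Delta(K,q^{-1}J),\quad\Delta(f_1f^{-1},\kappa J),\quad\Delta(K_1,q^{-1}ZJ)
\]
are at most $1$. Fix such an $A$. The rescalings of $\tilde K$ on $q^{-1}J$ and of $\tilde K_1$ on $q^{-1}ZJ$ are controlled, and are linear on a fixed neighborhood of $0$. So their conjugates $\kappa_J$ and $(\kappa_1)_{ZJ}$ by $q$ are controlled, and hence so is $Z_J$. By Lemma \ref{open}(3), $g_{R_1}Zg_R^{-1}$ is controlled on $g_RJ$ as well.
\end{proof}

\begin{thm}\label{mutual}
For every $r>1$, each of $\Diff_+^r(I)$ and $\Diff_+^r(\Sone)$ is a quasi-retract of the other.
\end{thm}

\begin{proof}
One direction is Lemma \ref{ontoH}. For the other, let $G_0\leq G$ consist of the maps with linear $k$-jets at both endpoints. We claim there is a coarse Lipschitz map $G\to G^3$ with values in $G_0^3$ which has, up to bounded distance, a coarse Lipschitz left inverse on $G^3$.

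If $r<2$, then $G_0=G$ and we use the diagonal. If $r\geq2$, fix a smooth $b\in G$ equal to $\id$ near $0$ and to $q^{-1}$ near $1$, and replace $\iota(f)$ by $b^{-1}\iota(f)b$. Now $\iota$ preserves germs at $1$, and the conclusion of Lemma \ref{recover} still holds. With bars denoting the mirror constructions at $1$, the map $f\mapsto(\bar\iota\iota f,\bar\eta\iota f,\eta f)$ proves the claim.

Let $G_0^3$ act on three disjoint closed arcs of the circle. At each end of each arc, fix a smooth flow on a small adjacent arc which is linear near the common endpoint and trivial near the other. Extend the action by the element of this flow with the matching derivative, and by the identity elsewhere. This gives a homomorphism $G_0^3\to\Diff_+^r(\Sone)$ preserving control. The composite $G\to\Diff_+^r(\Sone)$ is therefore coarse Lipschitz. Rescaling on the three arcs is a coarse Lipschitz map $\Diff_+^r(\Sone)\to G^3$ which recovers the triple, and we follow it by the left inverse above.
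\end{proof}

\section{Distinguishing Quasi-Isometry Types}

By Theorem \ref{mutual}, it suffices from now on to treat the interval.

\begin{thm}\label{snow}
Let $0<\theta\leq1$. Then $(C[0,1],\|\cdot\|^\theta)$ embeds quasi-isometrically in $G$ if and only if $\theta m\leq1$.
\end{thm}

\begin{proof}
Suppose there is an embedding and $m>1$. Fix $N$. The cubes $\{0,\dots,N\}^l\subseteq c_0\subseteq C[0,1]$ all map into one bounded subset of $G$, which is totally bounded in $C^m$. By the Hales--Jewett theorem, some line has an image $f_0,\dots,f_N$ of arbitrarily small $C^m$ diameter. So we may assume that $h_i=f_if_0^{-1}$ satisfies $\|h_i-\id\|_m\leq\frac12$. The maps $s_i=h_{i+1}h_i^{-1}$ are bounded independently of $N$. Hence $u_{h_N}=\sum u_{s_i}\circ h_i$ has $C^m$ norm $O(N)$, while its supremum norm is $O(1)$. Corollary \ref{power} gives $N^\theta\lesssim1+|h_N|\lesssim N^{1/m}$. Thus $\theta m\leq1$.

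Conversely, let $\theta\leq\alpha/m$. By Aharoni's theorem applied to the metric $\|\cdot\|^{\theta m/\alpha}$, it suffices to embed $(c_0,\|\cdot\|^{\alpha/m})$. For $j=0,1,\dots$, cut $I$ into $\nu_j\geq4\cdot2^{j/m}$ equal cells. In at least half of them choose a closed interval of length at most $2^{-j/\alpha}$, disjoint from all the intervals chosen before. This is possible for large $\nu_j$ if we keep the total chosen length below $\frac14$. Inside each chosen interval take a sequence of disjoint subintervals. Let $\omega_{j,v}$ be the sum of the $\omega_Q$ over the $v$-th subintervals $Q$ at stage $j$.

Take a Lipschitz $\chi:\mathbb R\to[0,1]$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. For $a\in c_0$, define $E(a)\in G$ by
\[
u_{E(a)}=\sum_{j,v}\chi(2^{-j}\|a\|)\,a_v\,\omega_{j,v}+\text{constant}.
\]
These functions are bounded in $C^{m-\alpha}$, so the maps $E(a)^{\pm1}$ are bounded in $C^{\max(m,1)}$. Let $\|b\|\leq\|a\|$, and put $t=\|a-b\|$, $f=E(b)$ and $h=E(a)f^{-1}$. The maps $a\mapsto\chi(2^{-j}\|a\|)a$ are uniformly Lipschitz. So $\|u_h\|_m\lesssim t$, and $|h|\lesssim1+t^{\alpha/m}$ by Corollary \ref{power}.

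For the lower bound, assume $t$ is large and choose $j$ with $2^j\leq\|a\|<2^{j+1}$. Then $\|a-\chi(2^{-j}\|b\|)b\|\geq t/3$. So for some $v$ we have $[u_h\circ f]_{m,Q}\gtrsim t$ on every $v$-th subinterval $Q$ at stage $j$. By \eqref{chain}, there is $c\in(0,\frac14]$ such that a dyadic $J\supseteq fQ$ is bad for $h$ whenever $|J|^{-m}\leq ct$. Take the largest $i$ with $2^{im}\leq ct$; then $2^i\leq\nu_j/4$. At least $\nu_j/4$ of the intervals $fQ$ lie inside dyadic intervals of length $2^{-i}$, and each of the latter contains $O(2^{-i}\nu_j)$ of them. So a fixed proportion of these dyadic intervals are bad. Hence $|h|\gtrsim L(h)\gtrsim2^{i/p}\asymp t^{\alpha/m}$.
\end{proof}

The remaining obstructions come from the fact that one diffeomorphism cannot magnify many disjoint intervals at once. Let $J_1,\dots,J_n$ be the partition of $I$ into equal intervals, and let $\mathbf e_i$ be the standard basis of $\mathbb R^n$. Constants without a subscript are independent of $n$.

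\begin{lemma}\label{trace}
Let $\Phi$ and $\lambda_1,\dots,\lambda_n$ be maps from $\{0,\dots,N\}^n$ to $G$ and to $\mathbb R$, respectively. Suppose that
\[
|\lambda_i(z+\mathbf e_i)-\lambda_i(z)|\leq K|\Phi(z)J_i|^\alpha,\qquad|\lambda_i(z)-cz_i|\leq B
\]
wherever these expressions are defined. Then $c\leq Kn^{-\alpha}+2B/N$.
\end{lemma}

\begin{proof}
Sum the increments over $i$ and over $z\in\{0,\dots,N-1\}^n$. By telescoping, the sum is at least $nN^{n-1}(cN-2B)$. By concavity, it is at most $KN^nn^{1-\alpha}$.
\end{proof}

\begin{thm}\label{banach}
For $r>1$, $G$ is not a quasi-retract of any Banach space.
\end{thm}

\begin{proof}
Suppose $\Psi:G\to X$ and $P:X\to G$ exhibit such a quasi-retract. Let $\gamma_i^t$ be a smooth flow supported in the interior of $J_i$ which dilates by $e^t$ near the midpoint $x_i$. We take these commuting flows to be conjugate in $G$ to one fixed flow. Then $|\gamma_i^D|\lesssim D$ for some large $D=D(n)$.

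Extend $z\mapsto\Psi(\prod_i\gamma_i^{Dz_i})$ from $\mathbb Z^n$ to a map $F:\mathbb R^n\to X$ by multilinear interpolation. It is $CD$-Lipschitz in each variable. So $\Phi(z)=P(F(z/D))$ sends adjacent lattice points to points at distance $O(1)$. Also $\Phi(z)$ is within $C_n$ of $\prod_i\gamma_i^{z_i}$. By Lemma \ref{holder}(1), the functions $\lambda_i(z)=u_{\Phi(z)}(x_i)-u_{\Phi(z)}(\min J_i)$ satisfy the hypotheses of Lemma \ref{trace} with $c=1$, $K=O(1)$ and $B=O_n(1)$. Letting $N\to\infty$ gives $1\lesssim n^{-\alpha}$, which fails for large $n$.
\end{proof}

In $\Diff_+^{1+\beta}(I)$ a similar interpolation is possible on a Hales--Jewett line, at the cost of a factor $n^\beta$. This detects the exponent.

\begin{thm}\label{low}
If $1<r'<r\leq2$, then $G=\Diff_+^r(I)$ is not a quasi-retract of $G'=\Diff_+^{r'}(I)$.
\end{thm}

\begin{proof}
Put $\beta=r'-1<m$. Suppose $\Psi:G\to G'$ and $P:G'\to G$ exhibit a quasi-retract, and fix $n\geq2$.

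\emph{Step 1: arrays in $G$.} We show that there is $D=D(n)\geq1$ with the following property. For all $N,B,l$, there are a map $E:(\{0,\dots,N\}^n)^l\to G$ with $E(0)=\id$ and linear functionals $\Lambda_{i,v}$ such that:
\begin{enumerate}
\item[(a)] $d(E(\mathbf z),E(\mathbf z'))\lesssim D$ if $\mathbf z=(z_i^v)$ and $\mathbf z'$ differ only in entries with one fixed index $i$, each by at most $1$;
\item[(b)] $\Lambda_{i,v}(u_{E(\mathbf z)})=Dz_i^v$;
\item[(c)] $|\Lambda_{i,v}(u_g-u_f)|\lesssim|fJ_i|^m$ if $d(f,g)\leq1$ and $f$ is within $B$ of the image of $E$.
\end{enumerate}

Cut each $J_i$ into $\nu$ equal cells, and each cell into $l$ equal subcells. Let $\mathcal Q_{i,v}$ consist of the $v$-th subcells in $J_i$. Define
\begin{align*}
u_{E(\mathbf z)}&=Dn^m\sum_{i,v}z_i^v\sum_{Q\in\mathcal Q_{i,v}}\omega_Q+\text{constant},\\
\Lambda_{i,v}(u)&=\frac1\nu\sum_{Q\in\mathcal Q_{i,v}}\frac{u(x_Q)-u(\min Q)}{(n|Q|)^m},
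\end{align*}
where $x_Q$ is the midpoint of $Q$. Property (b) is clear. For $\nu^m\geq DN$, each $u_{E(\mathbf z)}$ has oscillation at most $1$.

For (a), fix a smooth $\phi_i\in G$ with $\phi_i'\geq n/2$ on $J_i$, and add $u_{\phi_i}$ to both logarithmic derivatives. By Lemma \ref{holder}(2) this moves each point by at most $C_n$. The difference of the two functions is, up to a constant, supported in $J_i$, with H\"older seminorm $O(Dn^m)$. So the same lemma with $\phi=\phi_i$ bounds the distance between the new points by $O(D)$. Take $D\geq C_n$.

By (a), the maps $f$ in (c) lie in a ball independent of $\nu$ and $l$. For large $\nu$, their derivatives vary by a factor of at most $2$ on each cell. The average of $|fQ|/(n|Q|)$ over $\mathcal Q_{i,v}$ is then at most $2|fJ_i|$. Now (c) follows from Lemma \ref{holder}(1) and concavity.

\emph{Step 2: passing to a line.} The number $B$ will be specified below in terms of $n$ alone, and $N$ is arbitrarily large. The image of $\Psi E$ lies in a ball of $G'$ independent of $l$, on which the functions $u_f$ are bounded and equicontinuous. For large $l$, the Hales--Jewett theorem gives a line on which these functions are within $1$ of each other.

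Restrict $E$ to this line, parametrized by $z\in\{0,\dots,N\}^n$, and put $F=\Psi E$. Let $\Lambda_i=\Lambda_{i,v}$, where $v$ is a nonconstant coordinate of the line. Composing $\Psi$ with a right translation, and $P$ with its inverse, we may assume that $\|u_{F(z)}\|_0\leq1$ for all $z$.

Let $w_{z,i}=u_{F(z+\mathbf e_i)}-u_{F(z)}$. By (a) and Lemma \ref{holder}(1),
\[
|w_{z,i}(x)-w_{z,i}(y)|\lesssim D\,\Big|\int_x^y\phi'\circ F(z)\Big|^\beta,
\]
where $\phi$ is an average of elements of $G'$ of length $O(D)$. The functions $u_\phi\circ F(z)$ lie in a compact subset of $C[0,1]$ depending only on $n$, and $\int_I\phi'\circ F(z)\asymp1$. So there is a finite set of smooth diffeomorphisms, depending only on $n$, with members $\phi_{z,i}$ satisfying
\begin{equation}\label{edge}
|w_{z,i}(x)-w_{z,i}(y)|\lesssim D|\phi_{z,i}(x)-\phi_{z,i}(y)|^\beta.
\end{equation}

\emph{Step 3: interpolation.} Let $b$ be a large integer. For real $z\in[0,N-b-1]^n$, let $Z=\lfloor z+\xi\rfloor$, with $\xi$ uniformly distributed in $[0,b)^n$. Put
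\[
U_z=\mathbb E\,u_{F(Z)},\qquad\psi_z=\frac1n\sum_i\mathbb E\,\phi_{Z,i},\qquad V_z=U_z+u_{\psi_z}.
\]
Let $\tilde F(z)\in G'$ have logarithmic derivative $V_z$ up to a constant. Then $\tilde F(z)'\asymp\psi_z'$.

The derivative $\partial_iU_z$ with respect to $z_i$ is an average of the $w_{\cdot,i}$, for a law within total variation distance $1/b$ of the law of $Z$. Also $\|\partial_i\psi_z\|_2=O_n(1/b)$. So if $b=b(n)$ is large enough, $\psi_z'$ changes by a factor of at most $2$ along a unit coordinate segment, and \eqref{edge} and concavity give
\[
|\partial_iV_z(x)-\partial_iV_z(y)|\lesssim Dn^\beta|\psi_z(x)-\psi_z(y)|^\beta.
\]
Put $\epsilon=1/(Dn^\beta)$. Lemma \ref{holder}(2) yields
\[
d(\tilde F(z),\tilde F(z+\epsilon\mathbf e_i))\lesssim1,\qquad d(\tilde F(z),F(\lfloor z\rfloor))\leq C_n.
\]

For $z\in\{0,\dots,N-b-1\}^n$, let $\Phi(z)=P(\tilde F(\epsilon z))$. Adjacent points have images at distance $O(1)$, and $\Phi(z)$ is within $O_n(1)$ of $E(\lfloor\epsilon z\rfloor)$. These bounds do not depend on $N$, $B$ or $l$, so we may have chosen $B$ larger than their sum. By (b) and (c), the functions $\lambda_i(z)=\Lambda_i(u_{\Phi(z)})$ satisfy
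\[
\lambda_i(z)=n^{-\beta}z_i+O_n(1),\qquad|\lambda_i(z+\mathbf e_i)-\lambda_i(z)|\lesssim|\Phi(z)J_i|^m.
\]
Applying Lemma \ref{trace} and letting $N\to\infty$, we get $n^{-\beta}\lesssim n^{-m}$. This fails for large $n$.
\end{proof}

\begin{cor}\label{final}
Theorems \ref{B} and \ref{C} hold.
\end{cor}

\begin{proof}
For $r=1$, both groups are quasi-isometric to $C[0,1]$ by \cite{Co1}; see also the correction for the circle in \cite{Co2}. Together with Theorem \ref{mutual}, this proves the ``if'' part of Theorem \ref{C} and reduces everything else to the interval. Theorem \ref{B} then follows from Theorems \ref{snow} and \ref{banach}.

Let $1\leq r'<r$. If $r>2$, then Theorem \ref{B}(2) shows that $\Diff_+^{r'}(I)$ does not embed quasi-isometrically in $\Diff_+^r(I)$, so it is not a quasi-retract of it. If $r\leq2$, then $\Diff_+^r(I)$ is not a quasi-retract of $\Diff_+^{r'}(I)$, by Theorem \ref{banach} when $r'=1$ and by Theorem \ref{low} otherwise.
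\end{proof}

One case of the classification up to quasi-isometry remains open. By Theorem \ref{mutual}, no property inherited by quasi-retracts can separate the two groups in question.

\begin{question}
For $r>1$, is $\Diff_+^r(I)$ quasi-isometric to $\Diff_+^r(\Sone)$?
\end{question}

\end{document}
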